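\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

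\begin{document}

\title[Consistent constraints on hexahedra]
{The C-quadrilateral lattice and the classification of consistent constraints on hexahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The C-quadrilateral lattice is defined by one condition on each elementary hexahedron, and it is integrable because this condition is four dimensionally consistent. We find all non-degenerate analytic conditions with this property in $\PP^M$, $M\geq4$. We assume no invariance and no form of the equation, and the eight facets of a hypercube may carry different conditions. There are exactly four families. One is the C-condition relative to a hyperplane. In the other three, a quadric through the vertices has rank at most $2-k$ on a fixed subspace of codimension $k=0,1,2$. The case $k=0$ is the B-quadrilateral lattice. We relate the two remaining cases to the discrete Moutard system.
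\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Few integrable difference equations in three independent variables are known, and most of them express theorems of incidence geometry \cite{DDG}. The central example is the quadrilateral lattice \cite{MQL}, a map $\ZZ^N\to\PP^M$ whose elementary quadrilaterals are planar. Seven vertices of an elementary hexahedron determine the eighth, and on a hypercube the different ways of repeating this construction give the same result. An additional constraint defines an integrable reduction if it survives the construction.

Some constraints concern single vertices or faces, as for lattices in quadrics \cite{q-red}. The two reductions behind the discrete BKP and CKP equations are different, since each imposes one scalar condition on a whole hexahedron. In the B-quadrilateral lattice \cite{BQL}, or discrete Koenigs net \cite{BS-K}, the four even vertices of each hexahedron are coplanar. In the C-quadrilateral lattice \cite{CQL}, the three lines in which opposite face planes meet cut the hyperplane at infinity in collinear points. The latter is the geometric form of the symmetric lattice of \cite{DS-sym}; see \cite{Schief,KingSchief} for the corresponding Darboux maps. The main geometric result of Doliwa's paper \cite{CQL}, obtained from the Gallucci theorem, is that the C-condition on three facets through a vertex of a hypercube implies it on the other five. The B-condition has the same property by the M\"obius theorem \cite{BQL}.

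Further geometric models of the two equations have been found since then, for example the circle complexes of \cite{BSch}. The most systematic account is due to Affolter \cite{Aff}, following \cite{AGPR}. There the known examples are recognized as maps whose cluster variables, or those of a section by a subspace, lie in the resistor or in the Ising subvariety. These works identify reductions but do not exclude others. The classification theorems which we know concern scalar equations of a prescribed kind: octahedron equations \cite{ABS}, symmetric multi-affine cube equations \cite{TW}, and maps close to the identity \cite{PS}.

Our goal is to prove the converse of Doliwa's theorem, and to do so without assuming the affine structure in which that theorem is stated. Let $f_{\pm1},f_{\pm2},f_{\pm3}$ be linear equations of the three pairs of opposite faces of a hexahedron. We show (Theorem~\ref{th:main}) that every non-degenerate consistent constraint is one of the following, for some non-zero numbers $g_j$ depending on the hexahedron.
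\begin{itemize}
\item[$C$:] The two-form $\sum g_j\,f_j\wedge f_{-j}$ vanishes on a fixed hyperplane.
\item[$B_k$:] The quadratic form $\sum g_j\,f_jf_{-j}$ has rank at most $2-k$ on a fixed subspace of codimension $k$, where $k=0,1,2$.
\end{itemize}
The first line is the C-condition, and $B_0$ is the B-condition. In particular, the hyperplane at infinity of \cite{CQL} is itself a consequence of consistency. Lattices of types $B_1$ and $B_2$ turn out to be projections of lattices in special quadrics. They are close to the BKP examples of \cite{Aff}, and we claim no priority for them. The new result is that the list is complete.

The proof starts by differentiating the consistency condition and comparing the variables on which the two sides depend, a device also used in \cite{ABS}. This produces twelve vector fields tangent to the constraint. Their commutators force them to generate $\mathfrak{so}(6)$ or $\mathfrak{sp}(6)$, and the rest is projective differential geometry.

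Section~\ref{sec:QL} fixes the notation and the notion of consistency. In Section~\ref{sec:types} we define the four types and check that they are consistent. Section~\ref{sec:class} contains the classification and its consequences. In Section~\ref{sec:lattices} we describe the lattices of types $B_1$ and $B_2$. Three lemmas of projective geometry are proved in the Appendix.

\section{The quadrilateral lattice (description by facets)}\label{sec:QL}

\subsection{Cubes and their corner coordinates}
We work in $\PP^M=\PP(\EE)$, where $\EE=\CC^{M+1}$ and $M\geq4$. Dimensions of subspaces of $\EE$ are linear dimensions.

\begin{Def}\label{def:cube}
An \emph{$n$-cube}, $2\leq n\leq M$, is a subspace $V\subset\EE$ of dimension $n+1$ together with $2n$ hyperplanes $\ker f_a\subset V$, $a=\pm1,\dots,\pm n$, satisfying the following condition: any $n+1$ of the forms $f_a$, among which every pair $\{f_j,f_{-j}\}$ is represented, are a basis of $V^*$. The cube is \emph{framed} if the forms themselves are fixed. The manifolds of cubes and of framed cubes are denoted by $\cQ_n$ and $\hat\cQ_n$.
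\end{Def}

A vertex is the common zero of $n$ forms, one from each pair. The condition says that the vertices are well defined and that none lies on a facet to which it does not belong. The \emph{facet} $a$ is the $(n-1)$-cube formed by $\ker f_a$ and the restrictions of $f_b$, $b\neq\pm a$. For $n=2,3,4$ we speak of faces, hexahedra and hypercubes. The elementary cubes of a generic quadrilateral lattice are cubes in this sense. The intersection points of opposite sides of a face are its \emph{Laplace points}.

Choose a vertex $x_0$, and label the facets so that $f_1,\dots,f_n$ vanish there. Let $x_1,\dots,x_n$ be the neighbouring vertices. Represent these points by vectors $\bx_0,\dots,\bx_n$ in an affine chart $\ell=1$, and let $\xi_0,\dots,\xi_n$ be the dual basis of $V^*$. Then
\begin{equation}\label{eq:corner}
f_j=c_j\,\xi_j,\qquad f_{-j}=c_{-j}\Big(\xi_0+\sum_{i\neq0,j}u_{ij}\,\xi_i\Big),\qquad j=1,\dots,n,
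\end{equation}
with non-zero $c_{\pm j}$ and $u_{ij}$. The fourth vertex of the face with directions $i,j$ is
\begin{equation}\label{eq:xij}
x_{ij}=[\,\bx_0-\bx_i/u_{ij}-\bx_j/u_{ji}\,].
\end{equation}
The points $x_0,\dots,x_n$ and the numbers $u_{ij}$ are local coordinates on $\cQ_n$, which we call \emph{corner coordinates}. A subcube through $x_0$ is described by those coordinates whose indices belong to it.

Put $\bX_i=\bx_i-\bx_0$ and $q_{ij}=u_{ij}-1$. The edge $x_jx_{ij}$ has direction $\bX_i+q_{ij}\bX_j$, so $q_{ij}$ is the rotation coefficient $T_jQ_{ij}$ of \cite{CQL} in this normalization. A Laplace point of the face lies in $\ker\ell$ if and only if $q_{ij}q_{ji}=0$. The vertex $x_{ij}$ lies in $\ker\ell$ if and only if $q_{ij}q_{ji}=1$.

Let $D_{ab}$ be the vector field on $\hat\cQ_n$ which moves $f_b$ with velocity $f_a$, and keeps $V$ and the other forms fixed. Then
\begin{equation}\label{eq:comm}
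[D_{ab},D_{cd}]=\delta_{bc}D_{ad}-\delta_{ad}D_{cb},
\end{equation}
and by \eqref{eq:corner}
\begin{equation}\label{eq:Du}
D_{i,-j}=\frac{c_i}{c_{-j}}\,\frac{\partial}{\partial u_{ij}},\qquad i\neq j.
\end{equation}

\subsection{Constraints and their consistency}

\begin{Def}
A \emph{constraint} is a connected, locally closed complex submanifold $S\subset\cQ_3$ of codimension one. It is \emph{non-degenerate} if, at every point of $S$ and in the coordinates of every corner, a local defining function $F$ has all six derivatives $\partial F/\partial u_{ij}$ different from zero.
\end{Def}

Thus the constraint can be solved for any rotation coefficient. Equivalently, $D_{ab}F\neq0$ on $S$ whenever $b\neq\pm a$. A non-degenerate constraint projects submersively to each of its faces.

\begin{Def}\label{def:cons}
Non-degenerate constraints $S_a$, $a=\pm1,\dots,\pm4$, form a \emph{consistent system} if there is a hypercube whose facet $a$ lies in $S_a$ for each $a$, and near which the constraints on three facets through a vertex imply the other five.
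\end{Def}

Consider the three facets with directions $123$, $124$ and $134$ at a vertex. Each of $u_{23},u_{24},u_{34}$ occurs in just one of their equations, so the differentials of the equations are independent. Hence the hypercubes satisfying all eight constraints form, locally, a manifold $Z$ of codimension three. It is cut out by any three constraints at any vertex, and it projects submersively to each $S_a$.

\section{The four types of hexahedra}\label{sec:types}

\subsection{Geometric definition}
For a framed $n$-cube, a sign $\eps=\pm1$ and non-zero numbers $g_1,\dots,g_n$, consider the bilinear form
\begin{equation}\label{eq:Phi}
\Phi=\sum_{j=1}^n g_j\,(f_j\otimes f_{-j}+\eps\,f_{-j}\otimes f_j)
\end{equation}
on $V$. Its restriction to a facet is a form of the same kind for that facet.

\begin{Def}\label{def:types}
Let $K\subset\EE$ be a subspace of codimension $k\in\{0,1,2\}$. A cube is \emph{of type $B_k$} relative to $K$ if some form \eqref{eq:Phi} with $\eps=1$ has rank at most $2-k$ on $V\cap K$. For $k=1$, it is \emph{of type $C$} relative to $K$ if some form \eqref{eq:Phi} with $\eps=-1$ vanishes on $V\cap K$.

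A face is \emph{admissible} if, for $k=1$, none of its vertices and Laplace points lies in $K$, and for $k=2$, none of its side lines meets $\PP(K)$. For $k=0$ every face is admissible. A cube is admissible if all its faces are.
\end{Def}

The definition does not single out any corner, and the type is inherited by subcubes. To write it in coordinates, take $K=\ker\ell$ if $k=1$. If $k=2$, take $K=\ker\ell\cap\ker m$ with $m(\bx_0)=0$, and put $m_i=m(\bx_i)$. Admissibility of the faces through $x_0$ gives $q_{ij}q_{ji}\neq0,1$ in the first case. In the second it gives $m_i\neq0$ and $m_i+q_{ij}m_j\neq0$.

\begin{Prop}\label{prop:eq}
Let the faces through $x_0$ be admissible. The cube has a given type if and only if there are non-zero numbers $y_1,\dots,y_n$ satisfying, for all $i\neq j$, the corresponding equation
\begin{equation}\label{eq:face}
\begin{array}{lll}
B_0:& y_ju_{ij}+y_iu_{ji}=0,& g_j=y_j,\\[2pt]
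B_1:& y_j^2q_{ij}+2y_iy_j+y_i^2q_{ji}=0,& g_j=y_j^2,\\[2pt]
B_2:& y_j(m_i+q_{ij}m_j)+y_i(m_j+q_{ji}m_i)=0,\quad& g_j=m_jy_j,\\[2pt]
C:& y_jq_{ij}-y_iq_{ji}=0,& g_j=y_j.
\end{array}
\end{equation}
The last column gives the coefficients of $\Phi$ in the frame with all $c_a=1$.
\end{Prop}
\begin{proof}
For $\eps=1$ the associated quadratic form is
\[
\sum_j g_jf_jf_{-j}=\xi_0\sum_jg_j\xi_j+\sum_{i<j}(g_ju_{ij}+g_iu_{ji})\,\xi_i\xi_j .
\]
It has rank at most two if and only if it factorizes. A factorization must have the form $(\xi_0+\sum\alpha_j\xi_j)\sum g_j\xi_j$, and the absence of squares gives $\alpha_j=0$. This settles $B_0$.

On $\ker\ell$ we have $\xi_0=-\sum_{i\geq1}\xi_i$, so $f_{-j}=-\xi_j+\sum_{i\neq j}q_{ij}\xi_i$. The quadratic form restricts to
\[
-\sum_jg_j\xi_j^2+\sum_{i<j}(g_jq_{ij}+g_iq_{ji})\,\xi_i\xi_j .
\]
Type $B_1$ means that this equals $-(\sum y_j\xi_j)^2$, and type $B_2$ means that it equals $-(\sum m_j\xi_j)(\sum y_j\xi_j)$. Comparison of coefficients gives \eqref{eq:face}. Finally, for $\eps=-1$ the restriction of $\Phi$ is $\sum_{i<j}(g_iq_{ji}-g_jq_{ij})\,\xi_i\wedge\xi_j$.
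\end{proof}

Each equation \eqref{eq:face} determines the ratio $r_{ij}=y_j/y_i$ as a non-zero holomorphic function of the admissible face. For $B_1$ there are two simple roots, and we choose a local branch. A hexahedron has the given type precisely when
\begin{equation}\label{eq:rrr}
r_{12}\,r_{23}\,r_{31}=1 .
\end{equation}
The derivatives of \eqref{eq:face} with respect to $u_{ij}$ and $u_{ji}$, at fixed $y$, are $g_j$ and $\eps g_i$. Thus the function $F=r_{12}r_{23}r_{31}-1$ has non-zero derivatives in all $u_{ij}$, and on \eqref{eq:rrr}
\begin{equation}\label{eq:grad}
\frac{\partial F/\partial u_{ij}}{\partial F/\partial u_{ji}}=\eps\,\frac{g_j}{g_i}.
\end{equation}

Fix an admissible hexahedron of a given type together with its form $\Phi$. The nearby hexahedra of this type with nearby forms make up a smooth hypersurface, which we call a \emph{sheet}. The description \eqref{eq:rrr} applies at each corner, so a sheet is a non-degenerate constraint.

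\begin{Rem}
For $B_0$, equation \eqref{eq:rrr} reads $u_{12}u_{23}u_{31}=-u_{21}u_{32}u_{13}$. By \eqref{eq:xij} this is the coplanarity of $x_0,x_{12},x_{13},x_{23}$. For $C$ it reads $q_{12}q_{23}q_{31}=q_{21}q_{32}q_{13}$, which is the C-condition of \cite{CQL}. Indeed, the kernel of $f_j\wedge f_{-j}$ on $V\cap K$ is the point at infinity of the common line of two opposite faces. The three points are collinear exactly when the three two-forms are dependent.

A hexahedron of type $B_1$ is inscribed in a parabolic cylinder, which may degenerate to two parallel planes. A hexahedron of type $B_2$ is inscribed in a quadric containing the line $\PP(V\cap K)$.
\end{Rem}

\subsection{Multidimensional consistency}

\begin{Prop}\label{prop:cons}
Let the faces through a vertex of an $n$-cube be admissible, and let the hexahedra at this vertex with directions $1,j,k$, where $1<j<k\leq n$, have a given type. For $B_1$, assume also that they use the same roots on their common faces. Then the cube and all its subcubes have this type.
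\end{Prop}
\begin{proof}
Put $y_1=1$ and $y_j=r_{1j}$. By \eqref{eq:rrr} we have $r_{jk}=y_k/y_j$, so Proposition~\ref{prop:eq} applies.
\end{proof}

\begin{Prop}\label{prop:exist}
For every type, every $K$ and $3\leq n\leq M$ there exist admissible $n$-cubes of this type. The sheets through the facets of such a hypercube, with the restrictions of its form $\Phi$, are a consistent system.
\end{Prop}
\begin{proof}
Choose $V$ and its basis so that $\ell=\xi_0+\dots+\xi_n$ and, if $k=2$, $m=\xi_1+\dots+\xi_n$. Start with $g_j=1$, $f_j=\xi_j$ and $f_{-j}=\xi_0$. These forms do not define a cube, but their $\Phi$ satisfies the required condition on $V\cap K$. Let $G$ be the connected group, $SO(2n)$ or $Sp(2n)$, of linear substitutions of the $f_a$ preserving \eqref{eq:Phi}.

Being an admissible cube amounts to the linear independence of finitely many systems of forms. For the starting forms the following systems are independent:
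\begin{gather*}
\{f_1,\dots,f_n,f_{-j}\},\qquad \{\ell,f_1,\dots,f_n\},\qquad\{\ell,f_{-1},f_2,\dots,f_n\},\\
\{\ell,f_{-j}\}\cup\{f_p\}_{p>0,\,p\neq i}\ \ (j\neq i),\qquad \{\ell,m\}\cup\{f_p\}_{p>0,\,p\neq i}.
\end{gather*}
They correspond, in order, to Definition~\ref{def:cube}, to two adjacent vertices, to a Laplace point and to an edge. Every required system is obtained from one of them by an even number of exchanges $f_j\leftrightarrow f_{-j}$. Up to signs, such an operation belongs to $G$. Each requirement therefore holds on a non-empty Zariski open subset of $G$, and a generic element of $G$ meets them all.

For the last statement, apply the proof of Proposition~\ref{prop:cons} to nearby hypercubes, using the local branches of $r_{ij}$. It gives a form close to $\Phi$, whose restrictions put the other five facets on their sheets.
\end{proof}

For a type $\theta$, denote by $\cH(\theta,K)$ the Zariski closure in $\cQ_3$ of the set of admissible hexahedra of this type. This hypersurface is irreducible, because \eqref{eq:face} parametrizes it rationally by the points $x_0,\dots,x_3$, the numbers $y_j$, and the $u_{ij}$ with $i<j$.

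\begin{Rem}
The proviso on the roots in Proposition~\ref{prop:cons} cannot be omitted. A face with roots $r,r'$ has $q_{ij}=-2/(r+r')$ and $q_{ji}=-2rr'/(r+r')$. Take $\delta>0$ small, all $r'_{ij}=\delta^{-1}$ for $i<j$, and
\[
r_{12}=r_{23}=r_{34}=\delta,\qquad r_{13}=\delta^2,\qquad r_{14}=\delta^3,\qquad r_{24}=\delta^4 .
\]
All $q_{ij}$ are small and non-zero, so we get a hypercube close to a parallelepiped, with admissible faces through $x_0$. The hexahedra $123$, $134$ and $124$ are of type $B_1$, the last one with the root $r'_{12}$. No choice of roots satisfies \eqref{eq:rrr} for the hexahedron $234$.
\end{Rem}

\section{Classification of the consistent constraints}\label{sec:class}

\begin{Th}\label{th:main}
Let $S_a$, $a=\pm1,\dots,\pm4$, be a consistent system of non-degenerate constraints in $\PP^M$, $M\geq4$. Then there is exactly one type $\theta\in\{B_0,B_1,B_2,C\}$, and exactly one subspace $K$ of the corresponding codimension, such that
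\[
S_a\subset\cH(\theta,K)\qquad\text{for all } a.
\]
Conversely, every $\cH(\theta,K)$ arises in this way.
\end{Th}

The converse is Proposition~\ref{prop:exist}. The proof of the direct statement occupies Sections~\ref{ss:local}--\ref{ss:K}. Since the $S_a$ are connected, it is enough to prove the inclusions near one point of $Z$. We therefore work with germs, and we may move the base point slightly within $Z$. In this way we can assume that finitely many given holomorphic maps have constant rank, and that finitely many dense open conditions hold.

\subsection{The face functions}\label{ss:local}
Let $S=\{F=0\}$ be one of the eight constraints, and let $\hat S$ be its preimage in $\hat\cQ_3$. From now on $a,b,c\in\{\pm1,\pm2,\pm3\}$. For $b\neq\pm a$ define on $\hat S$
\begin{equation}\label{eq:R}
\lambda_{ab}=\frac{D_{ab}F}{D_{-b,-a}F},\qquad R_{ab}=D_{ab}-\lambda_{ab}D_{-b,-a}.
\end{equation}
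The functions $\lambda_{ab}$ do not vanish, and $\lambda_{ab}\lambda_{-b,-a}=1$. The fields $R_{ab}$ are tangent to $\hat S$, and $R_{-b,-a}$ is proportional to $R_{ab}$. By \eqref{eq:Du},
\begin{equation}\label{eq:lam}
\lambda_{i,-j}=\frac{c_ic_{-i}}{c_jc_{-j}}\;\frac{\partial F/\partial u_{ij}}{\partial F/\partial u_{ji}}.
\end{equation}
Every $\lambda_{ab}$ has this form at a suitable corner.

\begin{Lem}\label{lem:local}
Let $|a|,|b|,|c|$ be distinct. Then $\lambda_{ab}$ depends only on the framed face $c$, that is, on $\ker f_c$ and the restrictions of $f_{\pm a},f_{\pm b}$ to it. The other facet of the hypercube containing this face gives the same function.
\end{Lem}
\begin{proof}
There is a corner of the face $c$ at which, after relabelling, $(a,b)=(1,-2)$. Denote the four defining functions at this vertex of the hypercube by $F_{123}=F$, $F_{124}$, $F_{134}$, $F_{234}$. Their differentials are dependent along $Z$, while any three of them are independent. Hence they satisfy a relation with all coefficients non-zero. Only $F_{123}$ and $F_{124}$ contain $u_{12}$ and $u_{21}$, so on $Z$
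\[
\frac{\partial F_{123}/\partial u_{12}}{\partial F_{123}/\partial u_{21}}
=\frac{\partial F_{124}/\partial u_{12}}{\partial F_{124}/\partial u_{21}} .
\]

All corner coordinates except $u_{23},u_{24},u_{34}$ form a coordinate system on $Z$. In this system the two sides are functions of
\[
(x_0,x_1,x_2,x_3,u_{12},u_{21},u_{13},u_{31},u_{32})\quad\text{and}\quad
(x_0,x_1,x_2,x_4,u_{12},u_{21},u_{14},u_{41},u_{42}),
\]
respectively. Both therefore depend only on $x_0,x_1,x_2,u_{12},u_{21}$. The remaining factor in \eqref{eq:lam} is determined by the framed face, since $c_i=f_i(\bx_i)$ and $c_{-i}=f_{-i}(\bx_0)$.
\end{proof}

Notice that the Lemma holds for both of the opposite faces $c$ and $-c$.

\subsection{The orthogonal and the symplectic case}

\begin{Lem}\label{lem:Lie}
All functions $\lambda_{ab}$ are first integrals of all fields $R_{de}$. Moreover, there are a sign $\eps$ and non-vanishing functions $g_a$ on $\hat S$ such that
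\begin{equation}\label{eq:g}
\lambda_{ab}=g_b/g_a,\qquad g_{-a}=\eps\,g_a .
\end{equation}
\end{Lem}
\begin{proof}
Let $|a|,|b|,|c|$ be distinct, and let $e\in\{\pm a,\pm b\}$. The field $R_{ce}$ adds a multiple of $f_c$ to $f_e$, and otherwise changes only $f_{-c}$. It preserves the framed face $c$, so $R_{ce}\lambda_{ab}=0$ by Lemma~\ref{lem:local}. The field $R_{ec}$ is proportional to $R_{-c,-e}$, which preserves the framed face $-c$. Thus
\begin{equation}\label{eq:kill}
R_{de}\,\lambda_{ab}=0\qquad\text{whenever}\quad\{|d|,|e|\}\neq\{|a|,|b|\}.
\end{equation}

In particular $R_{ab}\lambda_{bc}=R_{bc}\lambda_{ab}=0$. The commutator of $R_{ab}$ and $R_{bc}$ can therefore be computed from \eqref{eq:comm} as if their coefficients were constant:
\[
[R_{ab},R_{bc}]=D_{ac}-\lambda_{ab}\lambda_{bc}\,D_{-c,-a}.
\]
This field is tangent to $\hat S$, and hence
\begin{equation}\label{eq:cocycle}
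\lambda_{ac}=\lambda_{ab}\lambda_{bc},\qquad R_{ac}=[R_{ab},R_{bc}].
\end{equation}
By \eqref{eq:kill}, both $R_{ab}$ and $R_{bc}$ annihilate the functions $\lambda_{de}$ with $\{|d|,|e|\}=\{|a|,|c|\}$. So does their commutator $R_{ac}$, which proves the first assertion.

Exchanging $b$ and $c$ in \eqref{eq:cocycle} gives $\lambda_{bc}\lambda_{cb}=1$. Thus $\lambda$ is a multiplicative cocycle on the surface of the octahedron with vertices $\pm1,\pm2,\pm3$. This surface is simply connected, so $\lambda_{ab}=g_b/g_a$. The identity $\lambda_{ab}\lambda_{-b,-a}=1$ now reads $g_{-a}/g_a=g_{-b}/g_b$ for all $b\neq\pm a$. These ratios have a common value $\eps$, and replacing $b$ by $-b$ gives $\eps=\eps^{-1}$.
\end{proof}

By \eqref{eq:lam}, rescaling the forms $f_a$ allows us to make $g_1=g_2=g_3$. Let
\[
\tilde S=\{\lambda_{12}=\lambda_{13}=1\}\subset\hat S .
\]
This is a submanifold of codimension three in $\hat\cQ_3$, and it projects submersively to $S$. By Lemma~\ref{lem:Lie} the fields $R_{ab}$ are tangent to $\tilde S$, and there they have constant coefficients. Direct substitution shows that they annihilate
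\begin{equation}\label{eq:Phi1}
\Phi=\sum_{j=1}^3(f_j\otimes f_{-j}+\eps f_{-j}\otimes f_j).
\end{equation}
For $\eps=1$ they are the root vectors of $\mathfrak{so}(6)$, and for $\eps=-1$ they are the short root vectors of $\mathfrak{sp}(6)$. In both cases they generate the Lie algebra. Hence $\tilde S$ is locally invariant under the group $G=SO(6)$ or $G=Sp(6)$.

Let $\cF_d$ be the bundle of pairs consisting of a $d$-dimensional subspace of $\EE$ and a bilinear form on it, symmetric if $\eps=1$ and skew if $\eps=-1$. We use the letter $U$ for three dimensional subspaces, such as $\ker f_3$.

\begin{Prop}\label{prop:W}
There are germs of submanifolds $W\subset\cF_4$ and $\Sigma\subset\cF_3$, of codimensions three and one, which project submersively to the Grassmannians and have the following properties.
\begin{enumerate}
\item[(i)] A framed hexahedron near the base point lies in $\tilde S$ if and only if $(V,\Phi)\in W$. The germ $W$ is invariant under rescaling of $\Phi$.
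\item[(ii)] The map $(V,f)\mapsto(V,\Phi,\ker f_3)$ is a submersion from $\tilde S$ to the manifold of triples $(V,\Phi,U)$ with $(V,\Phi)\in W$ and $U\subset V$. Every such triple near the base one satisfies $(U,\Phi|_U)\in\Sigma$.
\item[(iii)] The sign $\eps$ and the germ $\Sigma$ are determined by the functions $\lambda_{\pm1,\pm2}$ of the framed face $3$.
\end{enumerate}
\end{Prop}
\begin{proof}
A frame is an injective map $f:V\to\CC^6$, and $\Phi$ is the pull-back of a fixed non-degenerate form $\Omega$. The map $f\mapsto\Phi$ is a submersion, because $\Omega(\delta f\,\cdot\,,f\,\cdot\,)$ is an arbitrary bilinear form on $V$. By Witt's extension theorem \cite{Artin}, an isometry between two subspaces of $(\CC^6,\Omega)$, degenerate or not, extends to the whole space. So the fibres of this submersion are orbits of the isometry group. Being tangent to them, $\tilde S$ is locally the preimage of a submanifold $W$. A common rescaling of all $f_a$ preserves $\tilde S$, and $S$ projects submersively to the space $V$. This proves (i) and the assertion on the projection of $W$.

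By Lemma~\ref{lem:local}, the equation $\lambda_{12}=1$ defines a hypersurface $\tilde\Sigma\subset\hat\cQ_2$. By \eqref{eq:lam} it is smooth and projects submersively to $\cQ_2$. The map $\tilde S\to\tilde\Sigma$ to the face $3$ is a submersion. Indeed, $\hat S\to\hat\cQ_2$ is one, and $\lambda_{13}$ can be adjusted by rescaling $f_3$, which does not affect that face. The fields $R_{ab}$ with $\{|a|,|b|\}=\{1,2\}$ descend to $\tilde\Sigma$ and generate $\mathfrak{so}(4)$ or $\mathfrak{sp}(4)$. The argument above, applied to injective maps $U\to\CC^4$, shows that $\tilde\Sigma$ is the preimage of a hypersurface $\Sigma\subset\cF_3$. Since $\eps=\lambda_{1,-2}/\lambda_{12}$, we get (iii).

The restriction of \eqref{eq:Phi1} to $\ker f_3$ is the form of the face $3$, so it belongs to $\Sigma$. The fields $R_{a3}$ preserve $(V,\Phi)$ and move $f_3$ with the velocities $f_{\pm1},f_{\pm2}$. Together with $f_3$ these span $V^*$, and (ii) follows.
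\end{proof}

\subsection{The forms on a fixed three dimensional projective space}
Let $W_V$ and $\Sigma_U$ be the fibres of $W$ and $\Sigma$, which we take to be connected. The annihilator $\cN$ of the tangent space $T_\Phi W_V$ is a three dimensional subspace of $S^2V$ if $\eps=1$, and of $\bigwedge^2V$ if $\eps=-1$.

For all $U$ in an open set, restriction of forms maps $W_V$ into the hypersurface $\Sigma_U$. Its differential is not onto the space of forms on $U$, so $\cN$ contains a non-zero element of $S^2U$, respectively $\bigwedge^2U$. Lemma~\ref{lem:A1} of the Appendix gives
\begin{equation}\label{eq:TW}
T_\Phi W_V=
\begin{cases}
\{\Psi:\ \Psi|_L=0\},\quad\dim L=2,&\eps=1,\\
\{\Psi:\ \Psi|_H=0\},\quad\dim H=3,&\eps=-1.
\end{cases}
\end{equation}
Here the subspaces $L$ and $H$ of $V$ depend holomorphically on $(V,\Phi)$. Because $W_V$ is a cone, $\Phi$ itself belongs to \eqref{eq:TW}.

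\begin{Prop}\label{prop:KV}
There are a number $k\in\{0,1,2\}$, with $k=1$ if $\eps=-1$, and a subspace $K_V\subset V$ of codimension $k$, depending holomorphically on $V$ alone, such that for all $\Phi\in W_V$
\[
\rank\Phi|_{K_V}\leq2-k\quad\text{if }\eps=1,\qquad\qquad\Phi|_{K_V}=0\quad\text{if }\eps=-1 .
\]
\end{Prop}
\begin{proof}
Fix $V$, and let first $\eps=-1$. Write $H=\ker h$, so that $\Phi=h\wedge z\neq0$. By \eqref{eq:TW} the derivative of $\Phi$ along $W_V$ vanishes on $H$. This means $(dh\wedge z)|_H=0$, that is, $dh\in\langle h,z\rangle$. The plane $\langle h,z\rangle$ determines $\Phi$ up to a factor and $\dim W_V=3$, so this plane depends on two parameters. By Lemma~\ref{lem:A2}, $H$ is constant on $W_V$. We put $K_V=H$.

Now let $\eps=1$, so that $\dim W_V=7$. We may assume that the map $\Phi\mapsto L$ has constant rank $s$. Let $\cA\subset\Hom(L,V/L)$ be the tangent space to its image, $\dim\cA=s$. Since $\Phi|_L=0$, the form $\Phi$ induces a map $\beta:V/L\to L^*$. Differentiate the identity $\Phi|_L=0$ and use \eqref{eq:TW}. We get
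\[
\Phi(\alpha v,w)+\Phi(v,\alpha w)=0,\qquad v,w\in L,\quad\alpha\in\cA,
\]
so $\beta\alpha:L\to L^*$ is skew.

Let $\cB\subset\Hom(V/L,L^*)$ be the space of all maps $\beta$ with this property. The forms which vanish on $L$ and induce an element of $\cB$ make up a space of dimension $3+\dim\cB$. This space contains a fibre of $\Phi\mapsto L$, which has dimension $7-s$. Hence
\begin{equation}\label{eq:dimB}
\dim\cB\geq4-s .
\end{equation}

If $s=0$, then $L$ is constant, and we put $K_V=L$.

Suppose $s>0$. The skew maps $L\to L^*$ are the multiples of one invertible map. If $\cB$ contained an invertible element, $\cA$ would be spanned by one invertible map. Then $s=1$ and $\dim\cB\leq1$, contrary to \eqref{eq:dimB}. So every product $\beta\alpha$ is skew and singular, and is therefore zero. There are two possibilities.

If $\cB=0$, then $s=4$ and $L\subset\ker\Phi$. Thus $\rank\Phi\leq2$, and we put $K_V=V$.

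If $\cB\neq0$, there is one line $H/L\subset V/L$ which contains the images of all $\alpha\in\cA$ and on which all $\beta\in\cB$ vanish. Then $s\leq2$ and $\dim\cB\leq2$. By \eqref{eq:dimB}, $s=2$ and $\cA=\Hom(L,H/L)$. Write $H=\ker h$. For a local section $v$ of $L$ we have $h(v)=0$ and $h(dv)=0$, so $dh$ lies in the annihilator of $L$. This annihilator is a plane containing $h$ and depending on two parameters. By Lemma~\ref{lem:A2}, $H$ is constant. Since $\Phi(H,L)=0$, the form $\Phi|_H$ has rank at most one, and we put $K_V=H$.

The rank $s$ may be assumed constant on the whole of $W$. In each case $K_V$ is then holomorphic on $W$ and constant on its fibres.
\end{proof}

\subsection{The fixed subspace}\label{ss:K}
By Proposition~\ref{prop:W}(ii) we may assume that $L\not\subset U$ if $\eps=1$, and $H\neq U$ if $\eps=-1$. Then $\cN$ meets $S^2U$, respectively $\bigwedge^2U$, in a space of dimension one. Consequently $W_V\to\Sigma_U$ is a submersion.

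By Proposition~\ref{prop:KV}, $\Sigma_U$ is therefore an open part of one of the following irreducible hypersurfaces:
\begin{equation}\label{eq:list}
\begin{array}{ll}
B_0:&\text{the singular conics in }\PP(U),\\
B_1:&\text{the conics tangent to the line }\PP(K_V\cap U),\\
B_2:&\text{the conics through the point }\PP(K_V\cap U),\\
C:&\text{the skew forms vanishing on }K_V\cap U .
\end{array}
\end{equation}
This hypersurface is the Zariski closure of $\Sigma_U$, and it determines both the type $\theta$ and the subspace $K_V\cap U$. Hence $K_V\cap U$ does not depend on the choice of $V\supset U$. By Lemma~\ref{lem:A3} there is a fixed subspace $K\subset\EE$ of codimension $k$ with $K_V=K\cap V$.

So all hexahedra of the germ $S$ have type $\theta$ relative to $K$. Admissibility is a dense open condition on the faces, and $S$ projects submersively to each face. Thus $S\subset\cH(\theta,K)$.

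It remains to compare the facets and to prove uniqueness. The germ $\Sigma$ determines $\theta$ and the subspaces $K\cap U$ for an open set of $U$, and these subspaces span $K$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:W}(iii), two adjacent facets of the hypercube give the same $\Sigma$ on their common face. Hence all eight have the same $\theta$ and $K$.

Suppose that also $S\subset\cH(\theta',K')$. Near a generic point, $S$ is a sheet of type $\theta'$ with some sign $\eps'$ and coefficients $g'_j$. Formulas \eqref{eq:grad}, \eqref{eq:lam} and \eqref{eq:g} give $\eps'g'_j/g'_i=\eps g_j/g_i$. The product over $(i,j)=(1,2),(2,3),(3,1)$ yields $\eps'=\eps$, and then the two forms are proportional. So $\Sigma_U$ lies in the hypersurface \eqref{eq:list} belonging to $(\theta',K')$, whence $(\theta',K')=(\theta,K)$. Theorem~\ref{th:main} is proved. \qed

\subsection{Consequences}
The B- and C-conditions do not depend on how a hexahedron is labelled. For algebraic conditions of this kind, non-degeneracy reduces to a very weak requirement.

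\begin{Cor}\label{cor:alg}
Let $\cH\subset\cQ_3$ be an irreducible algebraic hypersurface, invariant under relabelling by the symmetries of the cube, which is not a condition on the span $V$ alone. Suppose that an irreducible subvariety of $\cQ_4$, of codimension at most three, is mapped dominantly to $\cH$ by each of the eight facet maps. Then $\cH=\cH(\theta,K)$ for some $\theta$ and $K$.
\end{Cor}
\begin{proof}
The symmetries act transitively on ordered pairs of adjacent faces. If one field $D_{ab}$, $b\neq\pm a$, were everywhere tangent to the preimage of $\cH$ in $\hat\cQ_3$, then all of them would be. Together with the rescalings they span all variations of the frame at fixed $V$, so $\cH$ would be a condition on $V$ alone.

Hence $\cH$ is non-degenerate on a dense open subset, and all facets of a generic point of the subvariety lie in this subset. Three of the constraints cut out a smooth germ of codimension three which contains the subvariety, and so coincides with it. Theorem~\ref{th:main} applies.
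\end{proof}

We say that a type has the \emph{Gallucci property} if Proposition~\ref{prop:cons} holds for it with no proviso. This is the form in which consistency is stated in \cite{CQL}. The types $B_0$, $B_2$ and $C$ have this property, while $B_1$ does not, by the last Remark of Section~\ref{sec:types}.

\begin{Cor}\label{cor:inv}
Among the hypersurfaces of hexahedra defined by consistent non-degenerate constraints:
\begin{enumerate}
\item[(i)] the B-condition is the only projectively invariant one;
\item[(ii)] exactly three are affinely invariant, namely $B_0$, and $B_1$ and $C$ relative to the hyperplane at infinity;
\item[(iii)] the C-condition is the only one which is affinely but not projectively invariant and has the Gallucci property.
\end{enumerate}
\end{Cor}
\begin{proof}
By the uniqueness in Theorem~\ref{th:main}, a projective transformation preserves $\cH(\theta,K)$ if and only if it preserves $K$. The only non-empty proper projective subspace preserved by the affine group is the hyperplane at infinity.
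\end{proof}

\begin{Rem}
A fundamental transformation is a step in an additional lattice direction \cite{TQL}. In \cite{CQL} it is reduced by imposing the C-condition on the hexahedra between a lattice and its transform. In Definition~\ref{def:cons} these hexahedra may carry any non-degenerate constraints. Theorem~\ref{th:main} shows that the choice made in \cite{CQL} is the only consistent one.
\end{Rem}

\begin{Rem}
The theorem applies to real analytic constraints after complexification. The subspace $K$ is then real, by uniqueness.
\end{Rem}

\section{The lattices of types $B_1$ and $B_2$}\label{sec:lattices}

The lattices of types $B_0$ and $C$ are governed by the discrete BKP and CKP equations \cite{BQL,CQL}. We now show that the other two types lead to the discrete Moutard system
\begin{equation}\label{eq:Moutard}
(T_iT_j-1)\,\psi=a_{ij}\,(T_i-T_j)\,\psi,\qquad i\neq j,
\end{equation}
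which is the linear problem of Miwa's discrete BKP equation \cite{Miwa,NS}. Here $T_i$ is the shift and $\D_i=T_i-1$. The system says that the diagonals of each quadrilateral of $\psi$ are parallel.

Let $\bx$ be a quadrilateral lattice on $\ZZ^N$, $N\geq3$, lying in the chart $\ell=1$, whose elementary hexahedra are admissible cubes. A scalar function on $\ZZ^N$ solves the Laplace equations of $\bx$ if and only if it agrees with an affine function on the vertices of each face. We say that the lattice has type $B_k$ if all its hexahedra do. For $B_1$ we also require that their roots agree on common faces. For $B_2$ we write $m$ for the function $m(\bx)$.

\begin{Prop}\label{prop:y}
The lattice has type $B_1$ (respectively $B_2$) if and only if its Laplace equations have a scalar solution $y$, with all $\D_iy\neq0$, such that $y^2$ (respectively $my$) is a solution as well.
\end{Prop}
\begin{proof}
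Put $m=y$ in the case $B_1$. On a face, let $y$ be an affine function with increments $y_i,y_j$ along the edges at $x_0$. Substitution of \eqref{eq:xij} shows that $my$ agrees with an affine function at the four vertices if and only if
\begin{equation}\label{eq:my}
m_iy_j+m_jy_i+m_jy_jq_{ij}+m_iy_iq_{ji}=0 .
\end{equation}
This is the equation \eqref{eq:face}, so the condition is sufficient.

Conversely, each hexahedron carries a non-constant affine function $y$ with this property on its three faces through $x_0$. It has the property on all six faces. Indeed, by the proof of Proposition~\ref{prop:eq}, the form $\sum g_jf_jf_{-j}+my$ is divisible by $\ell$, and its first term vanishes at all vertices. By admissibility and \eqref{eq:my}, $y$ is non-constant on every edge. It is determined up to $y\mapsto\alpha y+\beta$, $\alpha\neq0$, and these classes agree on common faces.

A representative on a face or a hexahedron is fixed by its values on any one edge. The representatives thus form a covering of the three dimensional skeleton of the cubic complex of $\ZZ^N$, with the vertices removed. This space is simply connected, because the skeleton and the links of its vertices are. A section of the covering is the required function.
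\end{proof}

In other words, these lattices are the projections to the $\bx$-space of quadrilateral lattices $(\bx,y,z)$ contained in the quadric $z=y^2$, respectively $z=my$. Such lattices are quadratic reductions in the sense of \cite{q-red}.

\begin{Prop}
A lattice of type $B_1$ is parallel to a lattice $\psi$ with parallel diagonals, given by
\begin{equation}\label{eq:par}
\D_i\psi=(-1)^{n_1+\dots+n_N}\,\frac{\D_i\bx}{\D_iy},\qquad n\in\ZZ^N.
\end{equation}
For a lattice of type $B_2$ there is a non-vanishing function $w$ such that the plane lattice $\psi=(w,wm)$ has parallel diagonals.
\end{Prop}
\begin{proof}
For $B_1$ put $A=y_j+q_{ji}y_i$ and $B=y_i+q_{ij}y_j$, so that \eqref{eq:my} reads $y_jB+y_iA=0$. The system \eqref{eq:par} is compatible if
\[
\frac{\bX_i}{y_i}-\frac{\bX_j+q_{ji}\bX_i}{A}-\frac{\bX_j}{y_j}+\frac{\bX_i+q_{ij}\bX_j}{B}=0 .
\]
The coefficient of $\bX_i$ here is $(y_jB+y_iA)/(y_iAB)=0$, and similarly for $\bX_j$. The linear part of $y$ takes the values $\pm1$ on the edges \eqref{eq:par}. It therefore vanishes on both diagonals of each quadrilateral of $\psi$, so the diagonals are parallel.

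For $B_2$, equation \eqref{eq:my} can be written in the two forms
\[
m_j(y_i+q_{ij}y_j)=-m_i(y_j+q_{ji}y_i),\qquad y_j(m_i+q_{ij}m_j)=-y_i(m_j+q_{ji}m_i).
\]
Their quotient shows that $\sigma_i=\D_iy/\D_im$ satisfies $\sigma_iT_j\sigma_i=\sigma_jT_i\sigma_j$. Hence $\sigma_i=w\,T_iw$ for some $w$, and $\det(\psi,T_i\psi)=\D_iy$. Summing this around a face gives $\det(T_iT_j\psi-\psi,\;T_i\psi-T_j\psi)=0$.
\end{proof}

Thus $\psi$ satisfies \eqref{eq:Moutard} wherever $T_i\psi\neq T_j\psi$. Lattices with parallel diagonals are the trapezoidal lattices of \cite{Iso}, called T-nets in \cite{DDG}.

\section{Conclusion and remarks}

The B- and C-conditions were shown to be consistent in \cite{BQL,CQL} by two classical incidence theorems. We have seen that they, together with $B_1$ and $B_2$, exhaust the non-degenerate consistent conditions of codimension one on a hexahedron. The division into BKP and CKP comes from the equation $\eps^2=1$ in Lemma~\ref{lem:Lie}, which decides whether the face planes carry an orthogonal or a symplectic form.

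We have not classified degenerate constraints, such as conditions on one face or on the span $V$ alone. Nor have we treated constraints of higher codimension, or those involving several hexahedra. The Lie algebra generated by the edge deformations \eqref{eq:R} may be of use in these problems as well.

\appendix
\section{Three lemmas of projective geometry}

\begin{Lem}\label{lem:A1}
Let $\dim V=4$, and let $\cN$ be a three dimensional subspace of $S^2V$ (respectively $\bigwedge^2V$). Suppose that $\cN$ meets $S^2U$ (respectively $\bigwedge^2U$) non-trivially for all hyperplanes $U\subset V$ in a non-empty open set. Then $\cN=S^2L$ with $\dim L=2$ (respectively $\cN=\bigwedge^2H$ with $\dim H=3$).
\end{Lem}
\begin{proof}
In the symmetric case, regard a basis $\nu_1,\nu_2,\nu_3$ of $\cN$ as quadratic functions on $V^*$. An element $\nu$ lies in $S^2(\ker u)$ if and only if $d\nu$ vanishes at $u$. So the $d\nu_i$ are dependent on an open set, and hence everywhere. The image of the rational map $[\nu_1:\nu_2:\nu_3]$ is then dense in an irreducible plane curve, which is not contained in a line. Restriction to a generic line parametrizes this curve by binary quadrics, so it is a conic. In a suitable basis $\nu_1\nu_3=\nu_2^2$. Unique factorization shows that the $\nu_i$ are proportional to $p^2,pq,q^2$, with independent $p,q\in V$.

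In the skew case, the non-zero elements of $\bigwedge^2U$ represent the lines of $\PP(U)$. A family of lines of dimension at most one lies in a family of planes of dimension at most two. Hence the plane $\PP(\cN)$ is contained in the Pl\"ucker quadric. It consists either of the lines through a point or of the lines in a plane. The first case is impossible, since a generic plane $\PP(U)$ misses the point.
\end{proof}

\begin{Lem}\label{lem:A2}
Let $P$ be a holomorphic family of two dimensional subspaces of a vector space, over a connected manifold, whose map to the Grassmannian has rank two. If $h$ is a nowhere vanishing section of $P$ with $dh\in P$, then the point $[h]$ is constant.
\end{Lem}
\begin{proof}
The map $[h]$ has rank at most one. If it had rank one on an open set, its image there would be a curve with tangent line $\PP(P)$. Then $P$ would depend on only one parameter.
\end{proof}

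\begin{Lem}\label{lem:A3}
Let $k\in\{0,1,2\}$, and let $U_0\subset V_0$ be subspaces of $\EE$ of dimensions three and four. Suppose that subspaces $K_U\subset U$ and $K_V\subset V$ of codimension $k$ depend holomorphically on $U$ near $U_0$ and on $V$ near $V_0$, and that $K_U=K_V\cap U$ whenever $U\subset V$. Then $K_V=K\cap V$ for a fixed subspace $K\subset\EE$ of codimension $k$.
\end{Lem}
\begin{proof}
Assume $k>0$ and choose $p_0\in\PP(K_{U_0})$. The pairs $(p,U)$ with $p\in\PP(K_U)$ form a submanifold $\cY$ of codimension $k$ in the manifold of flags $p\in\PP(U)$. If $(p,U)\in\cY$ and $V\supset U$, then $(p,U')\in\cY$ for all nearby $U'\subset V$ containing $p$. So the tangent space of $\cY$ contains $\Hom(U/p,V/U)$ for an open set of spaces $V$. These subspaces span $\Hom(U/p,\EE/U)$, which is the tangent space to the fibre of the projection $(p,U)\mapsto p$.

Hence $\cY$ is locally the preimage of a submanifold $\cX\subset\PP^M$ of codimension $k$. Near $p_0$ we then have
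\begin{equation}\label{eq:X}
\cX\cap\PP(V)=\PP(K_V)
\end{equation}
for all $V$ close to $V_0$.

Let $\PP(K)$ be the projective tangent space of $\cX$ at $p_0$. If $V$ contains $p_0$, then \eqref{eq:X} gives $K_V\subset K\cap V$, with equality when $V$ is transversal to $K$. As $\dim K_V\geq2$, these subspaces sweep out an open set of lines of $\PP(K)$ through $p_0$. The local equations of $\cX$ therefore vanish on $\PP(K)$. Comparing dimensions, we get $\cX=\PP(K)$ near $p_0$, and \eqref{eq:X} gives the assertion.
\end{proof}

\end{document}
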